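\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tab}{\hspace{.25in}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\operatorname{\mathbf{E}}}

\title{Elementary Proofs for the Traveling Repairman\\ and Speeding Deliveryman Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short, self-contained proofs are given for the approximation guarantees of Frederickson and Wittman for routing with time windows of equal length. For the traveling repairman these are $3$ on a tree and $6+\epsilon$ on a graph. For the speeding deliveryman they are $4+\epsilon$ on a tree and $8$ on a graph. The known proof of the $6+\epsilon$ bound depends on the $(2+\epsilon)$-approximation for point-to-point orienteering. The proof given here uses no approximation algorithm for orienteering, minimum-excess paths, or $k$-trees, and it lowers the ratio to $5+\epsilon$.
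\end{abstract}

\section{Introduction}

Suppose that \emph{requests} are placed at the nodes of a connected, undirected graph with nonnegative edge lengths, and that each request has a time \emph{window}, all windows being equally long. A traveler may start and stop anywhere and at any time, and may wait. He serves a request by being at its node during its window. The \emph{traveling repairman} has a fixed speed and seeks a \emph{run} $R$ whose \emph{profit} $\pi(R)$, the number of requests served, is as large as possible. The \emph{speeding deliveryman} seeks a \emph{tour} that serves every request at the lowest possible speed.

The main result of Frederickson and Wittman \cite{FW} is a constant-factor approximation for both problems. We prove all four of its cases, with deterministic algorithms. Here $n$ is the number of nodes plus the number of requests.

\begin{center}
\begin{tabular}{lllll}
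\toprule
 & \multicolumn{2}{l}{Ratio and time in \cite{FW}} & \multicolumn{2}{l}{Ratio and time here}\\
\midrule
Repairman, tree & $3$ & $O(n^4)$ & $3$ & $O(n^4)$\\
Repairman, graph & $6+\epsilon$ & $n^{O(1/\epsilon^2)}$ & $6$ & $n^{O(1)}$\\
Deliveryman, tree & $4+\epsilon$ & $O(n^3\log\frac1\epsilon)$ & $4+\epsilon$ & $O(n^3\log\frac1\epsilon)$\\
Deliveryman, graph & $8$ & $O(n^3)$ & $8$ & $O(n^3)$\\
\bottomrule
\end{tabular}
\end{center}

\noindent In the second case we in fact reach $5+\epsilon$ in polynomial time for every fixed $\epsilon>0$. The exponent is very large, even for ratio $6$. We do not revisit the hardness results of \cite{FW} or its extensions to service times and unequal windows.

Nearly all of the difficulty lies in that second case. The proof in \cite{FW}, like the account by Chekuri and Korula \cite{CK}, trims the windows at a loss of $3$ and then needs a $(2+\epsilon)$-approximation for point-to-point orienteering. That approximation takes four papers: the $k$-trees of Chaudhuri, Godfrey, Rao and Talwar \cite{CGRT}, the minimum-excess paths of Blum et al.\ \cite{Blum}, the reduction of Bansal et al.\ \cite{Bansal}, and the bicriteria algorithm of Chekuri, Korula and P\'al \cite{CKP}. Simpler orienteering algorithms exist \cite{FS,DFPS}, but their ratios are too large to give $6+\epsilon$.

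We avoid this chain. An orienteering path must meet its length budget exactly, whereas a repairman may fall slightly behind and catch up later. We therefore cut an optimal run into very short stretches and replace each by a random path that meets the budget \emph{on average}. Such paths come directly from prize-collecting trees. When the repairman falls behind, he skips stretches with probability proportional to his delay, and a second-moment estimate shows that this is rare. For the deliveryman on a graph, we bound a greedy tour directly against the untrimmed optimum, so that no speedup theorem is needed. On trees we keep the ideas of \cite{FW} and shorten their execution.

Several ingredients are borrowed. Trimming, the three time shifts, and the back-and-forth tour come from \cite{FW}, and the dynamic program of Lemma~\ref{lem:join} is the usual one \cite{Bansal,FW,CK}. Lemma~\ref{lem:arb} and its proof are due to Dezfuli, Friggstad, Post and Swamy \cite{DFPS}, who generalize a result of \cite{CGRT}. Excess was introduced in \cite{Blum}, and tree traversals are cut into pieces in \cite{FS}. Closest in technique is the work of Ye, Chen and Chen \cite{YCC} on dial-a-ride with a single deadline. They obtain pieces of bounded excess from a linear program and a tree-packing theorem, analyze a random choice of pieces, and enumerate the outcomes. The separate treatment of requests served just before their deadlines follows the small-margin case of \cite{Bansal}. We also use the standard accounting for greedy coverage \cite{FNW,CKu}, shifted partitions \cite{HM}, and the device of squaring a waiting-time recursion \cite{Kingman}.

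Sect.~\ref{sec:trim} sets out the common tools. Sects.~\ref{sec:rtree} and~\ref{sec:rgraph} treat the repairman, and Sects.~\ref{sec:dtree} and~\ref{sec:dgraph} the deliveryman.

\section{Trimming and Joining}
\label{sec:trim}

Scale time so that every window has length $2$, and scale distance so that the repairman has speed $1$. The end of a window is its \emph{deadline}. We take windows to be closed. Windows open on the right work equally well, since no schedule constructed in our analysis uses a deadline. Let $d$ be the shortest-path distance, computed once in $O(n^3)$ time. By the triangle inequality, omitting a stop never lengthens a route.

Choose the origin of time so that no window begins at an integer. Every window then contains exactly one \emph{period} $[i,i+1]$ with $i$ an integer. To \emph{trim} the window is to replace it by that period. Let $S_i$ be the set of requests with period $[i,i+1]$; only the nonempty sets are stored. Then
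\begin{equation}\label{eq:three}
\text{every window of $S_i$ lies inside $(i-1,\,i+2)$.}
\end{equation}

Let $T$ be a tree of total length $d(T)$, with nodes $a$ and $b$ at distance $d_T(a,b)$ along it. The \emph{walk around $T$} from $a$ to $b$ follows the $a$--$b$ path and explores each side branch depth-first. It crosses the edges of that path once and all other edges twice, so its length is $2d(T)-d_T(a,b)$. No $a$--$b$ walk in $T$ that visits all nodes of $T$ is shorter.

A \emph{candidate} for a set of requests is a walk that serves some of them in a specified order, starting at the first and ending at the last.

\begin{lemma}[Joining Lemma]\label{lem:join}
Suppose we are given a sequence of disjoint nonempty sets of requests and a list of candidates for each, with $N$ candidates in all. Among the runs that use at most one candidate from each list, in order, a most profitable one can be found in time polynomial in $n$ and $N$. The time is $O(n^3+nN)$ if each set has a common window and the ends, length, and profit of each candidate are known.
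\end{lemma}

\begin{proof}
Since waiting is allowed, it suffices to compute the earliest time $A(x,k)$ at which such a run of profit $k$ can end by serving $x$. Process the sets in order. The earliest arrival at a request $a$ with profit $k$ from previous sets is $\min_x\{A(x,k)+d(x,a)\}$, with $x$ ranging over those sets, or $-\infty$ if $k=0$. From that time follow each candidate that starts at $a$, waiting only for windows to open, and update $A$ if no window is missed. The minima take $O(n^3)$ time. Each of the $O(nN)$ trials takes constant time when the candidate has a common window.
\end{proof}

\section{The Repairman on a Tree}
\label{sec:rtree}

For distinct $a,b\in S_i$, take the walk around the whole tree from $a$ to $b$, and credit each request of $S_i$ at the first visit to its node. Whenever the walk is about to cross an edge away from the $a$--$b$ path, allow it to skip ahead to its return across that edge. The resulting walks are exactly the walks around subtrees containing $a$ and $b$. There are $O(n)$ positions, each with at most two moves. Hence a table indexed by position and profit finds the shortest such walk for every profit in $O(n^2)$ time.

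Algorithm REPAIR-TREE takes these walks and the single requests as the candidates for $S_i$, and joins them under the trimmed windows.

\begin{theorem}
REPAIR-TREE is a $3$-approximation and runs in $O(n^4)$ time.
\end{theorem}

\begin{proof}
By \eqref{eq:three}, any request of $S_i$ on an optimal run is served in $[i+\sigma,i+\sigma+1)$ for some $\sigma\in\{-1,0,1\}$. Keep the requests with the most frequent $\sigma$, and shift the run in time by $-\sigma$. The result obeys the trimmed windows and has at least a third of the profit. Its part in $S_i$ can be replaced by the walk around the subtree spanned by that part, and hence by a candidate, with the same ends, no more length, and no less profit. There are $O(n^2)$ tables and $O(n^3)$ candidates, so Lemma~\ref{lem:join} gives the time bound.
\end{proof}

\section{The Repairman on a Graph}
\label{sec:rgraph}

In this section we do not trim. We begin with the only subroutine. Consider a complete directed graph with a root $r$, nonnegative arc costs, and nonnegative prizes at the other nodes. An \emph{arborescence} is a tree directed away from $r$, not necessarily spanning. The \emph{loss} of an arborescence, or of a walk from $r$, is its cost plus the prizes it misses.

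\begin{lemma}[\cite{DFPS}]\label{lem:arb}
In polynomial time one can find an arborescence whose loss is at most that of every walk from $r$.
\end{lemma}

\begin{proof}
We recurse on the number of nodes, one node being trivial. Make the arcs into $r$ free, which can only help the walks. For each $x\ne r$, subtract a common amount from its prize and from all arcs into it, until one of these values is zero. The loss of every arborescence falls by exactly that amount, and the loss of every walk by at least as much. So it suffices to treat the new instance.

If some $x\neq r$ has prize zero, delete it, and give each remaining arc $yz$ the cost of the cheaper of the routes $yz$ and $yxz$. Otherwise every node has a free incoming arc, so there is a free cycle. Contract it, adding up its prizes and keeping the cheapest of parallel arcs; it becomes the root if it contains $r$. In both cases every walk yields a walk of no greater loss in the smaller instance. Conversely, the arborescence found there expands to a subgraph of no greater loss, all of whose nodes are reachable from $r$. Return an arborescence spanning that subgraph.
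\end{proof}

Fix locations $u,v$ and a set $U$ of requests. For a sequence $P$ of distinct requests, the \emph{excess} $\ex(P)$ is the length of the route $u,P,v$ minus $d(u,v)$. The empty sequence has excess $0$.

\begin{lemma}\label{lem:price}
Given $\lambda>0$, in polynomial time one can find a sequence $W_\lambda$ from $U$ such that
\[
|W_\lambda|-\lambda\ex(W_\lambda)\ \ge\ |P|-2\lambda\ex(P)\qquad\text{for every sequence $P$ from $U$.}
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:arb} to $U$ and two additional nodes $u,v$, with root $u$ and costs $2\lambda d$. Give each request prize $1$. Give $v$ a prize above $2\lambda d(u,v)+|U|$, which forces it into the resulting tree $T$. Let $W_\lambda$ list the requests of $T$ as they are first met on the walk around $T$ from $u$ to $v$. Then $\ex(W_\lambda)\le 2(d(T)-d(u,v))$. Comparing the loss of $T$ with that of $u,P,v$ gives $|W_\lambda|-2\lambda(d(T)-d(u,v))\ge|P|-2\lambda\ex(P)$.
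\end{proof}

For the rest of this section, $1/\epsilon\ge20$ is a fixed integer, $\delta$ is $\epsilon^4$ or $\epsilon^9$, and $B=\delta/\epsilon$. A \emph{piece} for $(u,v,U)$ is a contiguous part, possibly empty, of one of the sequences $W_\lambda$ with $\lambda=1,2,\dots,2n^2/\delta$. The pieces can be listed in polynomial time. Call a piece \emph{short} if its excess is at most $2B$. On average, a short piece can earn almost half the profit of a given path with the same allowance of excess.

\begin{lemma}\label{lem:piece}
Suppose that $v$ and all of $U$ lie within distance $\delta$ of $u$. Let $P$ be a sequence from $U$ with $\ex(P)\le e$, where $\delta/n\le e\le2\delta$. Then there is a random short piece $Q$ with $\E\ex(Q)\le e$ and $\E|Q|\ge(\frac12-3\epsilon)|P|$.
\end{lemma}

\begin{proof}
Let $g(x)$ be the largest value of $\E|Q|$ over random short pieces with $\E\ex(Q)\le x$. This function is concave and nondecreasing, with values in $[0,n]$. A supporting line at $x=e$ gives $\alpha,\rho\ge0$ with $g(e)=\alpha+\rho e$ and
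\begin{equation}\label{eq:line}
|Q|\le\alpha+\rho\ex(Q)\qquad\text{for every short piece $Q$.}
\end{equation}
Let $\lambda$ be the least positive integer that is at least $\alpha/B+(1+2\epsilon)\rho$. Since $\alpha\le n$ and $\rho\le n/e$, we have $\lambda\le 2n^2/\delta$. Write $W=W_\lambda$.

Cut the route $u,W,v$ into $k=1+\lfloor\ex(W)/B\rfloor$ stretches of equal length, which is at most $B+\delta$. This splits $W$ into at most $k$ pieces, each of excess at most $B+3\delta\le2B$. A cut between consecutive requests $y,z$ raises the total excess by $d(y,v)-d(u,v)+d(u,z)-d(y,z)\le2\delta$. So the total is at most $\ex(W)+2\delta(k-1)\le(1+2\epsilon)\ex(W)$. Summing \eqref{eq:line} over the pieces gives
\[
|W|\le k\alpha+(1+2\epsilon)\rho\ex(W)\le\alpha+\lambda\ex(W).
\]
By Lemma~\ref{lem:price} and the choice of $\lambda$,
\[
|P|\le\alpha+2\lambda e\le(1+4\epsilon)\alpha+(2+4\epsilon)\rho e+2e\le(2+4\epsilon)g(e)+4\epsilon .
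\]
We may assume $|P|\ge1$, and then $g(e)\ge\frac{1-4\epsilon}{2+4\epsilon}|P|\ge(\frac12-3\epsilon)|P|$.
\end{proof}

We now rebuild an entire run $R$ from pieces. Divide time into half-open \emph{slots} of length $\delta$. Let $P_1,\dots,P_m$ be the nonempty sequences that $R$ serves in successive slots. Let $u_j$ and $v_j$ be the first and last requests of $P_j$, and let $t_j$ be the time at which $R$ serves $u_j$.

\begin{lemma}[Rebuilding Lemma]\label{lem:rebuild}
For each $j$, let $U_j\supseteq P_j$ be a set of requests within distance $\delta$ of $u_j$. There are sequences $Q_1,\dots,Q_m$ such that
\begin{enumerate}
\item $Q_j$ is a piece for $(u_j,v_j,U_j\setminus C_j)$, where $C_j=Q_1\cup\dots\cup Q_{j-1}$;
\item a repairman can visit them in order, visiting $Q_j$ during $[t_j,\,t_j+3\delta/\epsilon^3]$;
\item $\sum_j|Q_j|$ is at least $\frac13(1-8\epsilon)\pi(R)$, and at least $\frac12(1-8\epsilon)\pi(R)$ if the $U_j$ are disjoint.
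\end{enumerate}
\end{lemma}

\begin{proof}
Measure the excess of $P_j$ and $Q_j$ from $u_j$ to $v_j$. Put $K=\delta/\epsilon^3$ and $e_j=\ex(P_j)+\delta/n\le2\delta$. We choose the pieces at random, in order, and track a \emph{delay}
\[
L_1=0,\qquad L_{j+1}=\max\{0,\ L_j+\ex(Q_j)-e_j\}.
\]
With probability $f_j=\min\{1,L_j/K\}$, let $Q_j$ be empty. Otherwise draw it by Lemma~\ref{lem:piece}, with $U=U_j\setminus C_j$, $P=P_j\setminus C_j$ and $e=e_j$. This ensures the first property. A delay of $K$ or more cannot grow, so always $L_j\le K+2B\le2K$.

For the second property, leave $u_j$ at time $t_j+L_j+(j-1)\delta/n$. The route $u_j,Q_j,v_j,u_{j+1}$ has length at most $t_{j+1}-t_j+\ex(Q_j)-\ex(P_j)$, so we reach $u_{j+1}$ in time for the next departure. Moreover, $Q_j$ is finished by time $t_j+(2K+\delta)+(\delta+2B)\le t_j+3K$.

For the third, let $\Delta=\ex(Q_j)-e_j$. Conditioned on the earlier choices,
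\[
\E\Delta\le-f_je_j\le-\frac{L_je_j}{2K},\qquad \E[\Delta^2]\le\E[\ex(Q_j)^2]+e_j^2\le4Be_j .
\]
Since $L_{j+1}^2\le(L_j+\Delta)^2$, it follows that $\E[L_{j+1}^2]\le(1-e_j/K)\E[L_j^2]+4Be_j$. By induction $\E[L_j^2]\le4BK=(2\epsilon K)^2$, and so $\E f_j\le2\epsilon$. Therefore
\[
\E|Q_j|\ \ge\ (\tfrac12-3\epsilon)\E\bigl[(1-f_j)\,|P_j\setminus C_j|\bigr]\ \ge\ (\tfrac12-4\epsilon)|P_j|-\tfrac12\E|P_j\cap C_j| .
\]
Now sum over $j$. Because the $P_j$ are disjoint, $\sum_j|P_j\cap C_j|\le\sum_j|Q_j|$. If the $U_j$ are disjoint, every $P_j\cap C_j$ is empty. The required bound thus holds in expectation, and hence for some outcome.
\end{proof}

Randomness is needed only for existence. A bounded interval of time contains a bounded number of slots, so within it the algorithm can try every combination of pieces.

\begin{center}
\begin{tabular}{l}
\toprule
\textbf{REPAIR-GRAPH}\\
\midrule
For each multiple $\theta$ of $\epsilon^5$ in $[0,2/\epsilon)$:\\
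\tab Divide time into half-open \emph{zones} of length $2/\epsilon$, one of which starts at $\theta$.\\
\tab For each zone, form the \emph{group} of requests whose windows lie inside it.\\
\tab For each nonempty group and each $\delta\in\{\epsilon^4,\epsilon^9\}$, list as candidates all nonempty\\
\tab sequences that can be built in at most $2/\epsilon^{10}$ steps of this form:\\
\tab\tab Choose requests $u,v$ and an interval $I$.\\
\tab\tab Let $U$ hold the requests of the group that are within distance $\delta$ of $u$,\\
\tab\tab\tab have their deadlines in $I$, and are not yet in the sequence.\\
\tab\tab Append a piece for $(u,v,U)$.\\
\tab Join the candidates by Lemma~\ref{lem:join}, taking the groups in order of time.\\
Return the most profitable run found.\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}
For fixed $\epsilon$, REPAIR-GRAPH runs in polynomial time and has ratio at most $5/(1-10\epsilon)$. In particular, $\epsilon=1/60$ gives a $6$-approximation in $n^{O(1)}$ time.
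\end{theorem}

\begin{proof}
An interval can select only $O(n^2)$ different sets of deadlines. Each step therefore has polynomially many choices, and the number of steps is constant.

Let $R^*$ be an optimal run. Call one of its requests \emph{urgent} if it is served at most $\epsilon^5$ before its deadline. Start slots of both lengths at $\theta$, so that every slot lies in one zone. Discard a request of $R^*$ if its window is not inside a zone. Also discard it if it is urgent and its service time and deadline fall in different slots of length $\epsilon^4$. For a given request, each event occurs for at most an $\epsilon$ fraction of the values of $\theta$. Fix a $\theta$ for which at least $(1-2\epsilon)\pi(R^*)$ requests remain. Let $R_1$ be the run on the remaining nonurgent requests and $R_2$ the run on the remaining urgent ones. We rebuild each, choosing $U_j$ among the requests of the group of $u_j$ that lie within $\delta$ of $u_j$.

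For $R_1$, take $\delta=\epsilon^9$, and let $U_j$ consist of those whose windows contain $[t_j+\delta,\,t_j+\epsilon^5]$. Then $U_j\supseteq P_j$. Run the schedule of Lemma~\ref{lem:rebuild} later by $\delta$. Since $\delta+3\epsilon^6<\epsilon^5$, every visit is on time.

For $R_2$, take $\delta=\epsilon^4$, and let $U_j$ consist of those whose deadlines lie in the slot of $P_j$. Then $U_j\supseteq P_j$, the sets $U_j$ are disjoint, and every window of $U_j$ contains $[t_j-1,\,t_j-\delta]$. Run the schedule of Lemma~\ref{lem:rebuild} earlier by $1$. Since $3\epsilon<1-\delta$, every visit is on time.

In both cases $U_j$ is selected by an interval of deadlines, and a zone has at most $2/\epsilon^{10}$ slots. So the pieces used in any one zone form a candidate, unless they are all empty. The run $R$ returned by the algorithm is thus at least as profitable as either rebuilt run, and
\[
3\pi(R)+2\pi(R)\ \ge\ (1-8\epsilon)\bigl(\pi(R_1)+\pi(R_2)\bigr)\ \ge\ (1-10\epsilon)\pi(R^*).\qedhere
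\]
\end{proof}

\section{The Deliveryman on a Tree}
\label{sec:dtree}

Let $s^*$ be the optimal speed for the untrimmed windows. As candidates for $S_i$, take the walks around the subtree spanned by $S_i$, one for each ordered pair of distinct requests in $S_i$, or the single request if $|S_i|=1$. To \emph{test} a speed $s$, join these candidates with travel times $d/s$ and trimmed windows, and check whether every request is served. There are $O(n^2)$ candidates, so building them and running a test both take $O(n^3)$ time.

Algorithm DELIVER-TREE first obtains a speed $s_0\in[s^*,8s^*]$ from Theorem~\ref{thm:dgraph}, whose proof does not use this section. It stops if $s_0=0$. Otherwise it bisects $[0,4s_0]$ with $\lceil\log_2(32/\epsilon)\rceil$ tests and returns the tour for the upper end of the final interval.

\begin{theorem}
For $0<\epsilon\le\frac12$, DELIVER-TREE is a $(4+\epsilon)$-approximation and runs in $O(n^3\log\frac1\epsilon)$ time.
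\end{theorem}

\begin{proof}
Let $F(t)$ be the position of an optimal deliveryman at time $t$, at rest before and after his tour. Let a point $p(t)$ move along the real line at speed $4$. During an even period $i$ it goes from $i-1$ to $i+3$. During an odd period $i$ it goes from $i+2$ back to $i-1$ and then to $i$. This motion is continuous and covers $[i-1,i+2]$ in every period $i$. By \eqref{eq:three}, the tour $F(p(t))$ serves each $S_i$ during its period, at speed at most $4s^*$.

The part of this tour in $S_i$ is no shorter than the candidate with the same ends, so every speed $s\ge4s^*$ passes the test. Throughout the bisection, the upper end therefore passes and the lower end is at most $4s^*$. Finally they differ by at most $4s_0\cdot\epsilon/32\le\epsilon s^*$.
\end{proof}

\section{The Deliveryman on a Graph}
\label{sec:dgraph}

Algorithm DELIVER-GRAPH takes the nonempty sets $S_i$ in order, starting at any request of the first. It moves to the nearest request of $S_i$ and then visits $S_i$ in preorder of a minimum spanning tree of $(S_i,d)$ rooted there.

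It returns the least speed $s$ at which this order meets the trimmed windows. Serving each request as early as possible shows that $s$ suffices exactly when the route from any $x\in S_h$ to any later $y\in S_i$ has length at most $s(i+1-h)$. The least speed is thus a maximum of $O(n^2)$ ratios.

\begin{theorem}\label{thm:dgraph}
DELIVER-GRAPH is an $8$-approximation and runs in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Once $d$ is known, the work takes $O(n^2)$ time. We show by induction that at speed $8s^*$ each $S_i$ can be served within $[i,i+1]$.

Let an optimal tour serve its first and last requests of $S_i$ at times $t$ and $t+\ell$. By \eqref{eq:three}, $\ell\le3$. The spanning tree has length at most $\ell s^*$, so the preorder takes time at most $2\ell/8<1$. This settles the first set, and any set that we reach by time $i$.

Otherwise let $x\in S_h$ be the request we served last, by time $h+1$, and let the optimal tour serve $x$ at time $t'$. The nearest request of $S_i$ is within distance $|t-t'|s^*$ of $x$, so it is enough to show that $|t-t'|+2\ell\le8(i-h)$. If $t'\le t$, then \eqref{eq:three} gives $t+\ell-t'\le i-h+3$, and the left side is at most $i-h+6$. If $t'>t$, then $t'-t\le(h+2)-(i-1)\le2$, and the left side is at most $8$. Both bounds suffice, since $i-h\ge1$.
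\end{proof}

\end{document}
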